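\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Fractionally damped waves with non-linearities of arbitrary growth]{Eventual regularity, partial regularity and smooth attractors for wave equations with fractional damping and non-linearities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
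We study the semi-linear wave equation with damping $(-\Dx)^\alpha\Dt u$, $\alpha\in(0,\frac12)$, in a smooth bounded domain of $\R^3$, with no restriction on the growth of the dissipative non-linearity. Although the problem is then energy supercritical, we prove that every weak solution satisfying the energy inequality becomes strong in finite time. For $\alpha>\frac14$ we prove a partial regularity theorem of Caffarelli--Kohn--Nirenberg type, with a bound on the dimension of the singular set that does not depend on the non-linearity. We also show that the only possible obstruction to a smooth finite dimensional attractor is the blow up of a solution issuing from the equilibria. This obstruction is absent for an open and dense set of non-linearities and, under a one-sided bound on $f'$, for large damping.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We study the problem
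\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma(-\Dx)^\alpha\Dt u-\Dx u+f(u)=g,\quad x\in\Omega,\\
u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
with $\gamma>0$, $\alpha\in(0,\frac12)$ and $g\in L^2(\Omega)$. We write $\xi_u=(u,\Dt u)$, $\Cal E=H^1_0(\Omega)\times L^2(\Omega)$ and $\Cal E_1=(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)$. For some $M\ge1$ the non-linearity belongs to the class $\Cal F_M$ of functions $f\in C^2(\R)$ such that
\begin{align}
&f(s)s\ge-M,\label{f1}\\
&F(s):=\int_0^sf(\tau)\,d\tau\le M\big(1+s^2+|f(s)s|\big).\label{f2}
\end{align}
Condition \eqref{f2} does not limit the growth of $f$. It holds whenever $f'$ is bounded below, so $u|u|^{p-1}-\lambda u$ with any $p>2$, $\sinh u$ and $ue^{u^2}$ are all admissible. We give $\Cal F_M$ the topology of $C^2$ convergence on compact sets.

The known regularity theory of \eqref{eq} depends on the growth exponent $p$ of $f$. For $\alpha\in(0,\frac12)$ and $p<5$, Savostianov \cite{Sav} proved a Strichartz estimate and deduced well-posedness, instantaneous smoothing and the existence of smooth global and exponential attractors; see also \cite{LY} for $p<3+4\alpha$. The value $p=5$ is treated in \cite{SZ} for $\alpha=\frac12$, and in \cite{KSZ}, on the basis of \cite{BLP}, for $\alpha=0$. Kalantarov and Zelik \cite{KZ} go beyond $p=5$ when $\alpha>\frac12$.

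For $\alpha<\frac12$ the damping disappears at small scales under the scaling of the wave equation, so $p>5$ is a supercritical range. Without damping, supercritical defocusing equations can lose regularity \cite{Leb}, and smooth solutions can blow up: see \cite{Tao} for systems in $\R^3$, \cite{SWZ} for complex valued solutions in dimension at least four, and \cite{CIP,SWZ2} for real valued solutions. Weak solutions exist globally \cite{Str}, and one can attach to them attractors in a weak topology \cite{CV}. The closest regularity result is that of Zelik \cite{Zel} for $\alpha=0$ and polynomial growth. He showed that the trajectories lying \emph{on} the weak attractor are regular for sufficiently negative times, and for all times if the coefficient of $\Dt^2u$ is small. We know of no result saying that a general weak solution of \eqref{eq} with $p>5$ is regular at any time or near any point.

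The aim of this paper is to develop such a regularity theory, for arbitrary growth. Weak solutions are understood in the sense of Leray, that is, they satisfy the energy inequality. They are called suitable if they also satisfy its local version (Definition \ref{def weak}). Suitable weak solutions exist for all data of finite energy. A solution is strong if $\xi_u$ is continuous with values in $\Cal E_1$. We denote by $\Cal R$ the set of equilibria, which is bounded in $\Cal E_1$. Our first main result is the following.

\begin{theorem}[see Theorem \ref{th ev}]\label{main1}
Let $\alpha\in(0,\frac12)$ and $f\in\Cal F_M$. Every weak solution of \eqref{eq} on $(0,\infty)$ is strong for all large $t$, and $\dist_{\Cal E_1}(\xi_u(t),\Cal R)\to0$ as $t\to\infty$. Moreover, there are constants $R$, $K$, $C$, independent of the solution, such that a solution with energy at most $E_0\ge0$ satisfies
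\[
\|\xi_u(t)\|_{\Cal E_1}\le R
\]
for all $t\ge C\ln(2+E_0)$ outside at most $K$ intervals of unit length.
\end{theorem}

This is an analogue of Leray's theorem on the eventual regularity of Navier--Stokes flows \cite{Ler}, but his argument does not apply. It needs a norm which is at least critical and which the dissipation makes small. Here the dissipation controls at best $H^{1+\alpha}\times H^\alpha$, and this space is supercritical for $p>\frac{5-2\alpha}{1-2\alpha}$. There is no maximum principle to compensate.

The second result describes the solution at the remaining times. It is an analogue of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}.

\begin{theorem}[see Theorem \ref{th partial}]\label{main2}
Let $\alpha\in(\frac14,\frac12)$ and $f\in\Cal F_M$. Every suitable weak solution on a time interval $J$ is continuous, and has $\nabla^2u$ and $\nabla\Dt u$ locally square integrable, outside a relatively closed set $\Cal S\subset J\times\Omega$ with
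\[
\dim_H\Cal S\le\max\Big\{2,\ \frac3{2\alpha}-2\Big\}<4.
\]
\end{theorem}

The third result concerns attractors. A strong solution defined on $(-\infty,T)$, $T\le\infty$, will be called \emph{unstable} if $\dist_{\Cal E_1}(\xi_u(t),\Cal R)\to0$ as $t\to-\infty$.

\begin{theorem}[see Theorems \ref{th attr} and \ref{th cases}]\label{main3}
Let $\alpha\in(0,\frac12)$ and $f\in\Cal F_M$. The exceptional intervals in Theorem \ref{main1} can be dispensed with if and only if no unstable solution blows up in finite time. In that case the weak solutions have a global attractor and an exponential attractor in $\Cal E_1$, both of finite fractal dimension. This is so in each of the following cases:
\begin{enumerate}
\item $\inf f'>-\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue;
\item $\inf f'>-\infty$ and $\gamma$ is large enough;
\item $f$ belongs to an open and dense subset of $\Cal F_M$, which contains all sub-quintic $f\in\Cal F_M$.
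\end{enumerate}
\end{theorem}

For instance, if $f(u)=u|u|^{p-1}$ with any $p>2$, then every weak solution is strong for $t\ge C\ln(2+E_0)$. The equations with $f(u)=u^{101}-\lambda u$ and large $\gamma$, or with $f(u)=u^3-\lambda u+\eb ue^{u^2}$ and small $\eb>0$, have smooth finite dimensional attractors. In case (3) the density is elementary and the point is the openness.

All three theorems come from one observation. Let $v$ be the part of $u$ with frequencies below $N$, and suppose that $v$ and $\Dt v$ are bounded. The damping removes the kinetic energy of $w=u-v$ at the rate $N^{2\alpha}$. A virial identity bounds the rest of the energy of $w$, and also the force $f(u)$ on the set where $u$ is large, by this kinetic energy. Hence the \emph{whole} energy of $w$ falls to a high negative power of $N$ in a time $O(N^{-\alpha})$, whatever happens at smaller scales. The hypothesis then holds for $2N$, and the time losses are summable. So a bound for one sufficiently large finite set of Fourier modes implies regularity (Theorem \ref{th crit}).

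The relative energy method that we use is classical; for supercritical wave equations see Struwe \cite{Stru}. For the Navier--Stokes equations, regularity criteria involving low modes appear in \cite{CCRT,CS}, and the passage from absence of blow up to uniform bounds appears in \cite{CFT}. We do not prove that weak solutions are unique, and we do not decide whether singularities of \eqref{eq} actually occur.

The paper is organised as follows. Weak solutions are constructed in Section 2, and the regularity criterion is proved in Section 3. Sections 4 and 5 treat eventual and partial regularity. Attractors are studied in Section 6.

\section{Weak solutions and their compactness}
Let $A=-\Dx$ with Dirichlet conditions, $H^s=D(A^{s/2})$, $\|u\|_s=\|A^{s/2}u\|$ and $\Cal E_s=H^{1+s}\times H^s$. Here $\|\cdot\|$ is the $L^2$ norm. Thus $H^1=H^1_0(\Omega)$, $H^2\subset C(\overline\Omega)$ and $L^1(\Omega)\subset H^{-2}$. From now on we write $u_t$ for $\Dt u$ and put
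\[
Lu=u_{tt}+\gamma A^\alpha u_t+Au,\qquad \bar f=f-f(0),\qquad G=A^{-1}(g-f(0))\in H^2 .
\]
Then \eqref{eq} reads $L(u-G)=-\bar f(u)$. Condition \eqref{f1} gives
\begin{equation}\label{flow}
\pm f(s)\ge-M\ \text{ for }\pm s\ge1,\qquad F(s)\ge-C(1+|s|),\qquad |f(s)s|\le f(s)s+2M.
\end{equation}
We need two standard facts about $A^\alpha$.

\begin{lemma}\label{lem frac}
{\rm(a)} If $\varphi$ is Lipschitz, then $[\varphi,A^\alpha]$ is an integral operator whose kernel is bounded by $C|\varphi(x)-\varphi(y)||x-y|^{-3-2\alpha}$. In particular it is bounded in $L^2(\Omega)$.

{\rm(b)} Let $\theta\in L^2(\Omega)$ and $\Theta\in L^2(\R^3)$ coincide on a ball $B^*\subset\Omega$. Then $A^\alpha\theta-(-\Delta_{\R^3})^\alpha\Theta$ is smooth in $B^*$, and its $C^k$ norms on smaller balls are bounded by $C_k(\|\theta\|+\|\Theta\|)$.
\end{lemma}
\begin{proof}
We use $A^\alpha=c_\alpha\int_0^\infty(1-e^{-sA})s^{-1-\alpha}ds$ and the same formula in $\R^3$. Part (a) follows because the Dirichlet heat kernel is bounded by the Gaussian one. In part (b), the function $e^{s\Delta}\Theta-e^{-sA}\theta$ solves the heat equation in $B^*$, is bounded in $L^2$ and vanishes at $s=0$. By interior estimates its $C^k$ norms on smaller balls are at most $C_k\min\{s,1\}(\|\theta\|+\|\Theta\|)$.
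\end{proof}

Below, a \emph{weight} is either $\varphi\equiv1$ or a function $\varphi\in C_0^\infty(\Omega)$. We put
\begin{equation}\label{Dphi}
D_\varphi(\theta)=\langle A^\alpha\theta,\varphi^2\theta\rangle=\|\varphi\theta\|_\alpha^2+([\varphi,A^\alpha]\theta,\varphi\theta),\qquad e(u)=\tfrac12u_t^2+\tfrac12|\nabla u|^2+F(u).
\end{equation}

\begin{Def}\label{def weak}
A weak solution on an open interval $J$ is a function $u$ with
\begin{equation}\label{class}
\xi_u\in L^\infty_{loc}(J;\Cal E),\qquad u_t\in L^2_{loc}(J;H^\alpha),\qquad f(u)u\in L^1_{loc}(J;L^1(\Omega)),
\end{equation}
which solves \eqref{eq} in distributions and satisfies, for $\varphi\equiv1$,
\begin{equation}\label{ei}
\frac d{dt}\int\varphi^2e(u)\,dx+\gamma D_\varphi(u_t)+\int u_t\nabla u\cdot\nabla(\varphi^2)\,dx\le(g,\varphi^2u_t)\quad\text{in }\Cal D'(J).
\end{equation}
It is suitable if \eqref{ei} holds for all weights. Its energy is $E_u(t)=\int e(u)\,dx-(g,u)$, and it has energy at most $E_0$ if $E_u(t)\le E_0$ for almost all $t\in J$.
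\end{Def}

Let $u$ be any distributional solution in the class \eqref{class}. Then $f(u)$ and $F(u)$ are integrable locally in time. By approximation, the equation can be tested with every bounded function in $L^1(J;H^1)\cap W^{1,1}(J;L^2)$ that has compact support in time. In particular $u_{tt}\in L^1_{loc}(J;H^{-2})$, so $\xi_u$ is weakly continuous in $\Cal E$. The equation can also be tested with $\phi(t)\varphi^2u$, $\phi\in C_0^\infty(J)$: replace $u$ by its truncation at height $k$ and let $k\to\infty$, using $f(u)u\in L^1$. For $\varphi\equiv1$ this gives the virial identity
\begin{equation}\label{vir}
\frac d{dt}V+\|\nabla u\|^2+\int f(u)u\,dx=\|u_t\|^2+(g,u),\qquad V=(u_t,u)+\frac\gamma2\|u\|_\alpha^2 .
\end{equation}

\begin{prop}\label{prop basic}
A weak solution on $J$ with energy at most $E_0\ge0$ satisfies
\begin{equation}\label{basic}
\|\xi_u(t)\|_{\Cal E}^2+\int_J\|u_t\|_\alpha^2\,ds+\int_{J\cap(t,t+1)}\int_\Omega|f(u)u|\,dx\,ds\le C(1+E_0),\qquad t\in J.
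\end{equation}
If $J=(0,\infty)$, then $E_u(t)\le E_*$ for almost all $t\ge C\ln(2+E_0)$. The constants $C$ and $E_*$ do not depend on $u$ or $E_0$.
\end{prop}
\begin{proof}
By \eqref{flow}, $E_u\ge\frac14\|\xi_u\|^2_{\Cal E}-C$. So \eqref{ei} bounds the first two terms in \eqref{basic}, and \eqref{vir} bounds the third. For small $\eb>0$, relations \eqref{ei}, \eqref{vir} and \eqref{f2} give
\[
\frac d{dt}(E_u+\eb V)\le-c\eb\Big(\|\xi_u\|_{\Cal E}^2+\int|f(u)u|\,dx\Big)+C\le-\beta(E_u+\eb V)+C
\]
with some $\beta>0$. The last assertion follows by Gronwall's inequality.
\end{proof}

The damping makes the set of weak solutions compact in a strong sense, for any growth of $f$.

\begin{prop}\label{prop comp}
Let $f_n\to f$ in $\Cal F_M$, and let $u_n$ be weak solutions of the corresponding equations on a bounded interval $J$, with energy at most $E_0$. Then, along a subsequence, $\xi_{u_n}\to\xi_u$ in $C(\overline J;\Cal E_{-1})\cap L^2(J;\Cal E)$, where $u$ is a weak solution of \eqref{eq} with energy at most $E_0$. If all $u_n$ are suitable, so is $u$.
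\end{prop}
\begin{proof}
Estimate \eqref{basic} is uniform in $n$. Hence we may assume that $u_n\to u$ in $C(\overline J;H^s)$ for $s<1$, and almost everywhere. The integral of $|f_n(u_n)|$ over $\{|u_n|\ge k\}$ is at most $C/k$. So $f_n(u_n)\to f(u)$ in $L^1$, and $u$ solves \eqref{eq}. By Fatou's lemma $u$ lies in the class \eqref{class}.

The functions $\Dt u_n$ are equicontinuous in $H^{-2}$, and bounded in $L^\infty(J;L^2)\cap L^2(J;H^\alpha)$. Therefore they converge in $C(\overline J;H^{-s})$ for $s>0$, and in $L^2(J;L^2)$. Identity \eqref{vir} holds for $u_n$ and for $u$. Comparing the two, we get
\[
\iint\big(|\nabla u_n|^2+f_n(u_n)u_n\big)\to\iint\big(|\nabla u|^2+f(u)u\big).
\]
Both summands are lower semicontinuous, so each converges. Thus $\nabla u_n\to\nabla u$ in $L^2$. Since $f_n(u_n)u_n\ge-M$, we also get $f_n(u_n)u_n\to f(u)u$ in $L^1$. Now \eqref{f2} and \eqref{flow} imply $F_n(u_n)\to F(u)$ in $L^1$. We can therefore pass to the limit in \eqref{ei}; the term $D_\varphi$ is lower semicontinuous by \eqref{Dphi} and Lemma \ref{lem frac}(a).
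\end{proof}

\begin{cor}\label{cor exist}
Globally Lipschitz functions are dense in $\Cal F_M$. For every $(u_0,u_1)\in\Cal E$ with $F(u_0)\in L^1(\Omega)$ there is a suitable weak solution on $(0,\infty)$ with these initial data, whose energy does not exceed the energy of the data.
\end{cor}
\begin{proof}
Beyond $s_0=\pm n$, replace $f(s)$ by $f(s_0)$ if $f(s_0)s_0\ge0$, and by $f(s_0)s_0/s$ otherwise. This preserves \eqref{f1} and \eqref{f2}. After multiplication by $1-\frac1n$ both inequalities hold with a margin, so the two corners can be rounded off. We obtain globally Lipschitz $f_n\in\Cal F_M$ equal to $(1-\frac1n)f$ on $[1-n,n-1]$.

Let $u_{0,n}$ be the truncation of $u_0$ at height $n-1$. By \eqref{flow} and dominated convergence, $F_n(u_{0,n})\to F(u_0)$ in $L^1$. The problem with $f_n$ and data $(u_{0,n},u_1)$ has a global solution, which satisfies \eqref{ei} with equality for every weight. It remains to apply Proposition \ref{prop comp}.
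\end{proof}

Bounded solutions are regular by the linear theory.

\begin{lemma}\label{lem strong}
Let $u$ be a weak solution on $J$. If $u$ is bounded, or if $f$ is globally Lipschitz, then $\xi_{u-G}\in C(J;\Cal E_2)$. In the first case the norm on a compact subinterval $J'$ is bounded in terms of $\sup|u|$, the energy and $\dist(J',\partial J)$.
\end{lemma}
\begin{proof}
The eigenmode of $Lu=0$ that corresponds to a large eigenvalue $\lambda$ decays like $e^{-\gamma\lambda^\alpha t/2}$. So the linear semigroup is bounded in every $\Cal E_s$ and maps $\Cal E$ into $\Cal E_s$ for $t>0$. We have $\bar f(u)\in L^\infty_{loc}(J;H^1)$, and Duhamel's formula gives $\xi_{u-G}\in C(J;\Cal E_1)$. Then $\bar f(u)\in L^\infty_{loc}(J;H^2)$, and we repeat the argument.
\end{proof}

In particular, all strong solutions have this regularity at interior times. They satisfy the energy identity, and they can be continued as long as they stay bounded.

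\section{Relative energy and a regularity criterion}
We first compare a weak solution with an arbitrary bounded function $v$.

\begin{lemma}\label{lem rel}
Let $u$ be a weak solution which satisfies \eqref{ei} for a weight $\varphi$. Let $v,v_t\in L^\infty(J;H^2)$, $v_{tt}\in L^1(J;L^2)$ and $|v|\le B$ on $J\times\supp\varphi$. Put
\[
w=u-v,\qquad Z=Lv+f(v)-g,\qquad h=|f(u)u|\,\mathbf 1_{\{|u|\ge2B+1\}} .
\]
There is a function $e_w$ such that, on $J\times\supp\varphi$,
\begin{equation}\label{ew}
\tfrac12\big(w_t^2+|\nabla w|^2\big)\le e_w\le C_B\big(w_t^2+|\nabla w|^2+w^2+h\big),
\end{equation}
and in $\Cal D'(J)$
\begin{align}
\frac d{dt}\int\varphi^2e_w+\gamma D_\varphi(w_t)
&\le C_B\int\varphi^2(1+|v_t|)(w_t^2+w^2+h)\notag\\
&\qquad-\int w_t\nabla w\cdot\nabla(\varphi^2)-(Z,\varphi^2w_t),\label{relE}\\
\frac d{dt}(w_t,\varphi^2w)+\int\varphi^2\Big(|\nabla w|^2+\frac h2\Big)
&\le\int\varphi^2(w_t^2+C_Bw^2)-\int w\nabla w\cdot\nabla(\varphi^2)\notag\\
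&\qquad-\gamma\langle A^\alpha w_t,\varphi^2w\rangle-(Z,\varphi^2w).\label{relV}
\end{align}
The constant $C_B$ depends only on $B$, $M$ and the $C^2$ norm of $f$ on $[-2B-1,2B+1]$.
\end{lemma}
\begin{proof}
Let $F(u|v)=F(u)-F(v)-f(v)w$ and $f(u|v)=f(u)-f(v)-f'(v)w$. For $|v|\le B$ we have
\begin{equation}\label{point}
\begin{gathered}
-Cw^2\le F(u|v)\le C(w^2+h),\qquad|f(u|v)|\le C(w^2+h),\\
(f(u)-f(v))w\ge\tfrac12h-Cw^2 .
\end{gathered}
\end{equation}
For $|u|<2B+1$ this follows from Taylor's formula. Otherwise $|w|\ge1$ and $\frac12\le w/u\le\frac32$, and we use \eqref{f1}, \eqref{f2} and \eqref{flow}. Set $e_w=\frac12(w_t^2+|\nabla w|^2)+F(u|v)+Cw^2$, so that \eqref{ew} holds.

Let $q$ be the quadratic expression
\[
q(u)=\frac12\frac d{dt}\int\varphi^2(u_t^2+|\nabla u|^2)+\gamma D_\varphi(u_t)+\int u_t\nabla u\cdot\nabla(\varphi^2).
\]
For the regular function $v$ we have $q(v)=(Lv,\varphi^2v_t)$. Testing the equation for $u$ with $\phi(t)\varphi^2v_t$ shows that the cross term in $q(u-v)$ is $-(Lu,\varphi^2v_t)-(Lv,\varphi^2u_t)$. Hence
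\[
q(w)=q(u)-(g-f(u),\varphi^2v_t)-(Lv,\varphi^2w_t).
\]
We bound $q(u)$ by \eqref{ei}, and subtract the time derivative of $\int\varphi^2(F(v)+f(v)w)$. This gives
\[
q(w)+\frac d{dt}\int\varphi^2F(u|v)\le\int\varphi^2v_tf(u|v)-(Z,\varphi^2w_t),
\]
and \eqref{relE} follows from \eqref{point}. To get \eqref{relV}, test $Lw+f(u)-f(v)=-Z$ with $\phi(t)\varphi^2w$ and use the last inequality in \eqref{point}.
\end{proof}

\begin{cor}\label{cor ws}
Let $u$ be a weak solution and $v$ a strong solution on $(a,b)$. If $u=v$ on $(a,t_0)$ for some $t_0>a$, then $u=v$ on $(a,b)$.
\end{cor}
\begin{proof}
We work on a compact subinterval, where $v_t$ is bounded by Lemma \ref{lem strong}. Take $\varphi\equiv1$ and $\lambda=2C_B(1+\sup|v_t|)$, and note that $Z=0$. Add $\lambda$ times \eqref{relV} to \eqref{relE}; the terms with $h$ cancel. So the function $\Phi=\int e_w+\lambda(w_t,w)+\lambda^2\|w\|^2\ge\frac14\|\xi_w\|_{\Cal E}^2$ satisfies $\Phi'\le C\Phi$, and hence it vanishes.
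\end{proof}

Let $P_N$ be the spectral projector of $A$ onto the eigenvalues not exceeding $N^2$. By Agmon's inequality, $\|P_N\theta\|_{L^\infty}\le CN^{3/2}\|\theta\|$. For a weak solution $u$ we put
\[
v_N=G+P_N(u-G),\qquad [u]_N(t)=\|v_N(t)\|_2+\|\Dt v_N(t)\|_1+\|\Dt v_N(t)\|_{L^\infty}.
\]
The next theorem is the main tool of the paper.

\begin{theorem}\label{th crit}
For every bounded interval $(a,b)$ and all $B_0,E_0,\tau>0$ there is $N_0$ with the following property. Let $u$ be a weak solution on $(a,b)$ with energy at most $E_0$. If, for a single $N\ge N_0$,
\[
[u]_N(t)\le B_0,\qquad t\in(a,b),
\]
then $u$ is strong on $(a+\tau,b-\tau)$ and satisfies $\|u\|_2+\|u_t\|_1\le B_0+1$ there. The number $N_0$ can be chosen uniformly for $f$ in a compact subset of $\Cal F_M$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Let $N\ge1$, and suppose that $[u]_N\le B_0+1$ on an interval $(a',b')\subset(a,b)$. Put $v=v_N$ and $w=(1-P_N)(u-G)$. We claim that
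\begin{equation}\label{decay}
\|\xi_w(t)\|_{\Cal E}\le CN^{-2},\qquad a'+CN^{-\alpha}<t<b'-CN^{-\alpha},
\end{equation}
where $C$ does not depend on $N$, $a'$, $b'$ or $u$.

We apply Lemma \ref{lem rel} with $\varphi\equiv1$ and $B=C(B_0+1)$. Here $Z=\bar f(v)-P_N\bar f(u)$, and the second term is orthogonal to $w$ and $w_t$. The function $\bar f(v)$ is bounded in $H^2$, so $\|(1-P_N)\bar f(v)\|\le CN^{-2}$. Since $w$ contains only frequencies above $N$,
\begin{gather*}
\|w\|\le N^{-1}\|\nabla w\|,\qquad D_1(w_t)\ge N^{2\alpha}\|w_t\|^2,\qquad|\langle A^\alpha w_t,w\rangle|\le N^{2\alpha-1}\|\xi_w\|_{\Cal E}^2,\\
|(Z,w_t)|\le CN^{-4}+\|w_t\|^2,\qquad|(Z,w)|\le CN^{-5}+N^{-1}\|\nabla w\|^2 .
\end{gather*}
Let $I_j=(a'+jN^{-\alpha},b'-jN^{-\alpha})$ and
\[
y_j=\int_{I_j}\Big(\|\xi_w\|_{\Cal E}^2+\int h\,dx\Big)dt,\qquad k_j=\int_{I_j}\|w_t\|^2dt .
\]
Multiply \eqref{relE} and \eqref{relV} by a function $\phi(t)$ which is supported in $I_j$, equals $1$ on $I_{j+1}$ and satisfies $|\phi'|\le CN^\alpha$. After integration we obtain
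\begin{align}
\sup_{I_{j+1}}\|\xi_w\|^2_{\Cal E}+N^{2\alpha}k_{j+1}&\le CN^\alpha y_j+CN^{-4},\label{gE}\\
y_{j+1}&\le Ck_j+CN^{2\alpha-1}y_j+CN^{-5}.\label{gV}
\end{align}
Hence, with $\delta=\min\{\alpha,1-2\alpha\}$,
\[
y_{j+2}\le CN^{-\delta}y_j+CN^{-4-2\alpha}.
\]
By \eqref{basic}, $y_0\le C$. Therefore $y_j\le CN^{-4-2\alpha}$ for some $j$ depending only on $\alpha$. One more application of \eqref{gE} proves \eqref{decay}.

\emph{Step 2.} We have $v_{2N}-v_N=P_{2N}w$. So, on the interval in \eqref{decay},
\[
[u]_{2N}\le[u]_N+CN^{3/2}\|\xi_w\|_{\Cal E}\le[u]_N+CN^{-1/2}.
\]
Choose $N_0$ so large that $C\sum_{i\ge0}(2^iN_0)^{-1/2}<1$ and $C\sum_{i\ge0}(2^iN_0)^{-\alpha}<\tau$. Starting from the given $N$, we find by induction that $[u]_{2^iN}\le B_0+1$ on $(a+\tau,b-\tau)$ for all $i$. Letting $i\to\infty$ gives the stated bound, and $u$ is strong by Lemma \ref{lem strong}. The constants involved $f$ only through $M$ and its $C^2$ norm on a fixed compact interval.
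\end{proof}

The hypothesis of Theorem \ref{th crit} involves only finitely many modes. Regularity is therefore an open property for \emph{weak} convergence.

\begin{cor}\label{cor open}
In the setting of Proposition \ref{prop comp}, suppose that the limit $u$ is strong on $J$. Then, for every compact interval $J'\subset J$, the solutions $u_n$ are strong near $J'$ for large $n$, and $\xi_{u_n}\to\xi_u$ in $C(J';\Cal E_1)$.
\end{cor}
\begin{proof}
Take an interval $(a,b)\supset J'$ whose closure lies in $J$. By Lemma \ref{lem strong}, $u$ and $u_t$ are bounded in $H^2$ on $(a,b)$. So there is $B_0$ such that $[u]_N\le B_0-1$ there for \emph{all} $N$. Fix $N=N_0$ from Theorem \ref{th crit}, with $\tau$ small. For this $N$ we have $[u_n]_N\to[u]_N$ uniformly in $t$, so the theorem applies to $u_n$ for large $n$. By Lemma \ref{lem strong}, the functions $\xi_{u_n-G_n}$, where $G_n=A^{-1}(g-f_n(0))$, are bounded in $C(J';\Cal E_2)$. The convergence follows by interpolation.
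\end{proof}

\section{Eventual regularity of weak solutions}
We begin with a bound for the stationary problem.

\begin{lemma}\label{lem ell}
Let $z\in H^1\cap L^\infty$, $u\in H^1$, $f(u)\in L^1$ and $A(u-z)+f(u)=0$. Then $\|u\|_{L^\infty}\le2\|z\|_{L^\infty}+C$, where $C$ depends only on $M$ and $\Omega$.
\end{lemma}
\begin{proof}
Let $\zeta=MA^{-1}1\ge0$ and $y=u-z-\zeta-\|z\|_{L^\infty}-1$. Where $y>0$ we have $u\ge1$, so $-\Delta y=-f(u)-M\le0$ there. Testing with $\min\{y_+,1\}\in H^1\cap L^\infty$ gives $y\le0$. The lower bound is proved in the same way.
\end{proof}

Taking $z=A^{-1}g$, we see that every time independent weak solution is strong. The set $\Cal R$ of the pairs $(u,0)$ formed by these solutions is bounded in $\Cal E_1$.

\begin{prop}\label{prop small}
For all $E_0,\eta>0$ there is $\eb>0$ such that a weak solution on $(-1,2)$ with energy at most $E_0$ and $\int_{-1}^2\|u_t\|^2dt\le\eb$ is strong near $[0,1]$ and satisfies $\dist_{\Cal E_1}(\xi_u(t),\Cal R)\le\eta$ for $t\in[0,1]$.
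\end{prop}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\eb\to0$. By Proposition \ref{prop comp}, a subsequence converges to a time independent weak solution. This limit is strong, and Corollary \ref{cor open} gives a contradiction.
\end{proof}

The following theorem contains Theorem \ref{main1}.

\begin{theorem}\label{th ev}
For every $\eta>0$ there is $K=K(\eta)$ with the following property. If $u$ is a weak solution on $(0,\infty)$ with energy at most $E_0\ge0$, then for all but at most $K$ integers $k\ge C\ln(2+E_0)$ the solution is strong near $[k,k+1]$ and
\[
\dist_{\Cal E_1}(\xi_u(t),\Cal R)\le\eta,\qquad t\in[k,k+1].
\]
If $u$ is a weak solution on $\R$ with bounded energy, then it is strong for large $|t|$, and $\dist_{\Cal E_1}(\xi_u(t),\Cal R)\to0$ as $t\to\pm\infty$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop basic}, after the time $C\ln(2+E_0)-1$ the energy is at most $E_*$. The integral of $\|u_t\|^2$ over the remaining half-line is then bounded independently of $u$. Take $\eb$ from Proposition \ref{prop small} for $E_*$ and $\eta$. The integral of $\|u_t\|^2$ over $(k-1,k+2)$ exceeds $\eb$ for at most $C/\eb$ integers $k$, and the proposition applies to all the others. For a solution on $\R$ the integral over the whole line is finite by \eqref{basic}, and the same argument applies.
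\end{proof}

Note that every weak solution on $(0,\infty)$ has bounded energy on $(1,\infty)$, because of \eqref{ei}. So the first assertion of Theorem \ref{main1} needs no assumption at $t=0$.

\section{Partial regularity of suitable weak solutions}
In this section $\alpha\in(\frac14,\frac12)$. We call a point of $J\times\Omega$ \emph{regular} if, in some neighbourhood of it, $u$ is continuous and $\nabla^2u$, $\nabla u_t$ are square integrable. The set $\Cal S$ of all other points is relatively closed.

\begin{theorem}\label{th partial}
Let $u$ be a suitable weak solution and $\max\{2,\frac3{2\alpha}-2\}<d<4$. Then the $d$-dimensional Hausdorff measure of $\Cal S$ is zero.
\end{theorem}

We localize the proof of Theorem \ref{th crit}. The frequency $N$ is damped in a time $N^{-2\alpha}$, so in a cylinder of size $r$ the damping acts only for $N>r^{-1/(2\alpha)}$. The lower frequencies will be controlled by a density bound, which fails only on a small set.

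\begin{proof}
The statement is local. We may assume that $J$ is bounded and that the energy is bounded, and consider only points of $J\times B^*$, where $B^*$ is a ball with closure in $\Omega$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $B^*$, and regard $U=\chi(u-G)$ as a function on $\R^3$. The measure $\mu$ on $J\times\Omega$ with density
\[
1+g^2+|\nabla G|^2+u^2+u_t^2+|\nabla u|^2+|f(u)u|+\int_{\R^3}\frac{|U_t(t,x)-U_t(t,y)|^2}{|x-y|^{3+2\alpha}}\,dy
\]
is finite. For a point $(t_0,x_0)$ let $B_\rho=\{|x-x_0|<\rho\}$ and $Q_\rho=\{|t-t_0|<\rho\}\times B_\rho$. By Vitali's covering lemma, outside a set of zero $d$-dimensional Hausdorff measure every point satisfies
\begin{equation}\label{morrey}
\mu(Q_\rho)\le C\rho^d\qquad\text{for all }\rho>0,
\end{equation}
with a constant that depends on the point. We show that such a point is regular.

Fix $\eb>0$ so small that
\begin{equation}\label{eps}
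2\alpha-\eb>\tfrac12,\qquad(d+1)(2\alpha-2\eb)>3-2\alpha,\qquad10\eb<d-2 ,
\end{equation}
and put $\delta=\min\{\frac\eb{1+\eb},1-2\alpha\}$. Let $r$ be small, $N_0=r^{-1-\eb}$, and let $N$ run over the numbers $2^iN_0$, $i\ge0$. All constants below are independent of $r$ and $N$. Put
\[
\Lambda_N=\max\{r^{-1}(N/N_0)^\eb,\ N^{1/2}\},\qquad\text{so that}\quad\Lambda_N\le N^{1-\delta},\quad\Lambda_{2N}\ge2^\eb\Lambda_N .
\]
Let $\Pi_N=\pi(D/N)$, where $\pi\in C_0^\infty(\R^3)$ is radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $U_N=(\Pi_{2N}-\Pi_N)U$. Define radii by $\rho_{N_0}=\rho_{2N_0}=r$ and $\rho_{4N}=\rho_{2N}-c_0/\Lambda_N$, with $c_0=c_0(\eb)$ so small that all of them exceed $r/2$. We prove by induction that
\begin{equation}\label{ind}
|\Dt U_N|+N|U_N|\le\Lambda_N\qquad\text{on }Q_{\rho_N}.
\end{equation}
A term is called \emph{negligible} if it is $O(N^{-k})$ for every $k$. Since $N\ge1/r$, such a term is $O(N^{-4}r^d)$. We omit negligible terms in the intermediate estimates.

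\emph{Step 1. The first frequencies.} Let $c_\rho$ be the mean of $U$ over $Q_\rho$. By \eqref{morrey} and Poincar\'e's inequality, $|c_\rho-c_{2\rho}|\le C\rho^{d/2-1}$, so these means are bounded. The same inequality and the bound for $U_t$ give
\begin{equation}\label{s1}
\|U(t)-c_{2r}\|_{L^2(B_{2r})}^2\le Cr^{d+1},\qquad|t-t_0|<r.
\end{equation}
Next use \eqref{ei} with a weight $\varphi$ equal to $1$ on $B_{2r}$ and supported in $B_{3r}$, and with a time cut-off on the same scale. By Lemma \ref{lem frac}(a),
\[
|([\varphi,A^\alpha]u_t,\varphi u_t)|\le C\|u_t\|_{L^2(B_{3r})}\sum_{\rho=2^ir,\ i\ge3}\rho^{-2\alpha}(r/\rho)^{3/2}\|u_t\|_{L^2(B_\rho\cap\Omega)}.
\]
Since $\mu(Q_\rho)\le C\rho^2$, the time integral of this expression is at most $Cr^{d/2+1-2\alpha}$. The other terms in \eqref{ei}, and the negative part of $\int\varphi^2F(u)$, contribute at most $Cr^{d-1}$. As $d>2$, we get
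\begin{equation}\label{s2}
\|U_t(t)\|^2_{L^2(B_{2r})}\le Cr^{d/2},\qquad|t-t_0|<r.
\end{equation}
For $N\le4N_0$, estimates \eqref{s1} and \eqref{s2} imply that on $Q_r$
\[
|\Pi_NU-c_{2r}|\le CN_0^{3/2}r^{(d+1)/2},\qquad|\Dt\Pi_NU|\le CN_0^{3/2}r^{d/4}.
\]
By \eqref{eps}, for small $r$ this gives \eqref{ind} for $N_0$ and $2N_0$. It also gives $|\Pi_{N_0}U|\le C$ and $|\Dt\Pi_{N_0}U|\le1/r$ on $Q_r$.

\emph{Step 2. Local versions of \eqref{gE} and \eqref{gV}.} Assume \eqref{ind} for all frequencies up to $2N$. Put
\[
\Lambda=\Lambda_N,\qquad v=G+\chi\Pi_NU,\qquad W=(1-\Pi_N)U .
\]
Then $w=u-v$ coincides with $W$ on $B^*$. On $Q_{\rho_{2N}}$ we have $|v|\le B$ and $|v_t|\le C\Lambda$, where $B$ does not depend on $r$ or $N$.

Fix an even integer $j_*\ge20/\delta$ and put $\sigma=c_0/(j_*\Lambda)$. For $0\le j\le j_*$ let $B^j$ and $Q^j$ be the ball and the cylinder of radius $\rho_{2N}-j\sigma$. Let $\|\cdot\|_{(j)}$ be the norm of $L^2(B^j)$, and set
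\[
y_j=\iint_{Q^j}(W_t^2+|\nabla W|^2+h),\qquad k_j=\iint_{Q^j}W_t^2,\qquad s_j=\sup_t\big(\|W_t\|_{(j)}^2+\|\nabla W\|_{(j)}^2\big).
\]
The supremum is taken over the time interval of $Q^j$. Choose cut-offs $\varphi$ and $\psi$ whose derivatives of order $k$ are $O(\Lambda^k)$, with the following properties: $\varphi=1$ on $B^{j+1}$; $\psi=1$ within distance $\sigma/4$ of $\supp\varphi$; and $\psi$ is supported in $B^j$ at distance $\sigma/4$ from its boundary.

We use three Fourier multipliers. The first is $\Pi_N$. The second is $T_N$, with symbol $-iN\xi|\xi|^{-2}(1-\pi(\xi/N))$, so that $1-\Pi_N=N^{-1}T_N\cdot\nabla$. The third is $m(D)$, where $m(\xi)=N^{2\alpha}m_1(\xi/N)$ and $m_1\ge\frac12$ is smooth, radial and equal to $|\xi|^{2\alpha}$ for $|\xi|\ge1$. Their kernels decay faster than any power of $N|x|$, and $N\sigma\ge cN^\delta$. So, by \eqref{basic}, the parts of the kernels with $|x|\ge\sigma/4$ produce negligible terms. We now estimate the terms in Lemma \ref{lem rel}.

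(i) Since $W=(1-\Pi_{N/2})W$, we have $\|W\|_{L^2(\supp\psi)}\le CN^{-1}\|\nabla W\|_{(j)}$. If $S$ is bounded in every $C^k$ near $x_0$, uniformly in $N$, then $(S,\varphi^2W_t)$ and $(S,\varphi^2W)$ are negligible.

(ii) By Lemma \ref{lem frac}(b), $A^\alpha w_t=m(D)W_t+S$ near $x_0$, with $S$ as in (i). The kernel of $[\varphi,m(D)]$ is bounded by $C\Lambda|x-y|^{-2-2\alpha}(1+N|x-y|)^{-2}$, so this operator has norm at most $C\Lambda$ in $L^2$. Also $\frac12N^{2\alpha}\le m(\xi)\le CN^{2\alpha-1}(N+|\xi|)$. Therefore
\[
D_\varphi(w_t)\ge\tfrac12N^{2\alpha}\|\varphi W_t\|^2-C\Lambda\|W_t\|_{(j)}^2,\qquad
|\langle A^\alpha w_t,\varphi^2w\rangle|\le CN^{2\alpha-1}\|W_t\|_{(j)}\|\nabla W\|_{(j)}.
\]

(iii) In $\R^3$ we have $U_{tt}+\gamma(-\Delta)^\alpha U_t-\Delta U=-\chi\bar f(u)+S_1$. Here $S_1$ is bounded in $H^{-1}(\R^3)$ and, by Lemma \ref{lem frac}(b), smooth in $B^*$. Applying $\Pi_N$ and using that lemma again, we find $Z=\bar f(v)-\Pi_N(\chi\bar f(u))+S$ near $x_0$, with $S$ as in (i). Write $f(u)-f(v)=f_1+f_2$, where $f_2=f(u)\mathbf 1_{\{|u|\ge2B+1\}}$. On $Q^0$ we have $|f_1|\le C|W|$ and $|f_2|\le h$. On $\supp\varphi$, up to $S$ and a term which is negligible in $L^1_tL^\infty_x$,
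\[
Z=Z_0-\Pi_N(\psi f_1)-\Pi_N(\psi f_2),\qquad Z_0=(1-\Pi_N)(\psi\bar f(v)).
\]
Using $T_N$ we get $\|\varphi Z_0\|\le CN^{-1}\|\nabla v\|_{(j)}$. By \eqref{morrey}, the time integral of $\|\varphi Z_0\|^2$ is then at most $CN^{-2}r^d$.

The operator $\Pi_N\varphi^2(1-\Pi_{4N})$ has negligible norm from $L^2$ to $L^\infty$. So inside $\Pi_N(\varphi^2W)$ we may replace $W$ by $U_N+U_{2N}$, and \eqref{ind} gives
\[
\|\Pi_N(\varphi^2W_t)\|_{L^\infty}+N\|\Pi_N(\varphi^2W)\|_{L^\infty}\le C\Lambda .
\]
This controls the pairings with $\psi f_2$. Altogether,
\begin{align*}
|(Z,\varphi^2w_t)|&\le\|\varphi Z_0\|^2+C\big(\|W_t\|_{(j)}^2+\|\nabla W\|_{(j)}^2\big)+C\Lambda\int_{B^j}h,\\
|(Z,\varphi^2w)|&\le N^{-1}\|\varphi Z_0\|^2+CN^{-1}\|\nabla W\|_{(j)}^2+C\Lambda N^{-1}\int_{B^j}h .
\end{align*}

We insert (i)--(iii) into \eqref{relE} and \eqref{relV}, and integrate against a time cut-off whose derivative is $O(\Lambda)$. The result is
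\begin{align}
s_{j+1}+N^{2\alpha}k_{j+1}&\le C\Lambda y_j+CN^{-2}r^d,\label{lE}\\
y_{j+1}&\le Ck_j+CN^{-\delta}y_j+CN^{-3}r^d .\label{lV}
\end{align}
Moreover $y_0\le C$ by \eqref{basic}.

\emph{Step 3. The induction step.} There are two cases.

Suppose first that $\Lambda>N^{2\alpha-\eb}$. By \eqref{eps} we then have $\Lambda\le r^{-1}N^\eb$, and so $N^{2\alpha-2\eb}\le1/r$. The kernel of $\Pi_N$ has integral one. Hence, by the Cauchy--Schwarz inequality, $W_t^2$ is bounded pointwise by $CN^{-2\alpha}$ times the last term in the density of $\mu$. Thus $k_0\le CN^{-2\alpha}r^d$. Iterating \eqref{lV} gives $y_{j_*-2}\le CN^{-2\alpha}r^d$. Now \eqref{lE} and $\Lambda\ge1/r$ yield
\[
N^3\Lambda^{-2}s_{j_*-1}\le CN^{3-2\alpha}r^{d+1}\le Cr^{\,d+1-\frac{3-2\alpha}{2\alpha-2\eb}} .
\]
The last exponent is positive by \eqref{eps}.

Suppose now that $\Lambda\le N^{2\alpha-\eb}$. Then \eqref{lE} and \eqref{lV} give $y_{j+2}\le CN^{-\delta}y_j+CN^{-2-2\alpha}r^d$, and hence
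\begin{equation}\label{high}
y_{j_*-2}\le CN^{-2-2\alpha}r^d .
\end{equation}
By \eqref{lE}, $s_{j_*-1}\le CN^{-2}r^d$. Since $\Lambda^2\ge N$, we get $N^3\Lambda^{-2}s_{j_*-1}\le Cr^d$.

In both cases $N^3\Lambda^{-2}s_{j_*-1}$ is bounded by a positive power of $r$, uniformly in $N$. Since $U_{4N}=(\Pi_{8N}-\Pi_{4N})W$, on $Q^{j_*}=Q_{\rho_{4N}}$ we obtain
\[
|\Dt U_{4N}|+4N|U_{4N}|\le CN^{3/2}s_{j_*-1}^{1/2}+CN^{-1}\le\Lambda_{4N},
\]
provided that $r$ was chosen small enough. This proves \eqref{ind} for all $N$.

By \eqref{ind}, $|U_N|\le N^{-\delta}$ on $Q_{r/2}$. So $U$ is a uniform limit of continuous functions there. For all large $N$ the second case occurs. By \eqref{high}, the $L^2(Q_{r/4})$ norms of $\nabla^2U_N$ and $\nabla\Dt U_N$ are then $O(N^{-\alpha})$, and they can be summed over $N$. Since $G\in H^2$, the point $(t_0,x_0)$ is regular.
\end{proof}

\section{Smooth attractors for weak solutions}
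Weak solutions are not known to be unique, so we formulate attraction directly in terms of solutions. Let $S_t$ be the local semiflow of strong solutions in $\Cal E_1$, and let $\Cal K$ be the set of weak solutions on $\R$ with bounded energy.

\begin{Def}\label{def attr}
A compact set $\Cal A\subset\Cal E_1$ is a smooth global attractor if $S_t\Cal A=\Cal A$ for $t\ge0$ and $\dist_{\Cal E_1}(\xi_u(t),\Cal A)\to0$ as $t\to\infty$, uniformly over all weak solutions on $(0,\infty)$ with energy at most $E_0$, for every $E_0\ge0$.

A compact set $\Cal M\subset\Cal E_1$ is a smooth exponential attractor if $S_t\Cal M\subset\Cal M$ for $t\ge0$, its fractal dimension is finite, and all these solutions satisfy
\[
\dist_{\Cal E_1}(\xi_u(t),\Cal M)\le Q(E_0)e^{-\beta t},\qquad t\ge C\ln(2+E_0),
\]
for some $\beta,C>0$ and an increasing function $Q$.
\end{Def}

An unstable solution that blows up at a time $T$ extends to an element of $\Cal K$. Indeed, continue it from the time $T-1$ by Corollary \ref{cor exist}. The glued function satisfies the energy inequality, and by Corollary \ref{cor ws} it coincides with the original solution up to the time $T$.

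\begin{theorem}\label{th attr}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] No unstable solution blows up in finite time.
\item[(ii)] There are $R$ and $C$ such that every weak solution on $(0,\infty)$ with energy at most $E_0\ge0$ satisfies $\|\xi_u(t)\|_{\Cal E_1}\le R$ for all $t\ge C\ln(2+E_0)$.
\item[(iii)] Problem \eqref{eq} has a smooth global attractor.
\end{enumerate}
If they hold, then $\Cal A=\{\xi_u(0):u\in\Cal K\}$, and there is a smooth exponential attractor $\Cal M\supset\Cal A$. In particular $\Cal A$ has finite fractal dimension.
\end{theorem}
\begin{proof}
Assume (i). By Theorem \ref{th ev}, every $u\in\Cal K$ coincides for very negative times with an unstable solution. By Corollary \ref{cor ws} it is therefore strong on $\R$.

Suppose that (ii) fails. By Proposition \ref{prop basic} and a shift of time, there are weak solutions $u_n$ on $(-n,\infty)$ with energy at most $E_*$ and $\|\xi_{u_n}(0)\|_{\Cal E_1}\ge n$, where the value $\infty$ is allowed. By Proposition \ref{prop comp} and a diagonal argument, a subsequence converges to some $u\in\Cal K$. Since $u$ is strong, this contradicts Corollary \ref{cor open}. So (ii) holds.

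Assume (ii). By Lemma \ref{lem strong} there is $R_2$ such that, after a time $C\ln(2+E_0)$, every weak solution stays in the set
\[
\Cal B=\{\xi:\ S_t\xi\text{ exists and }\|S_t\xi-(G,0)\|_{\Cal E_2}\le R_2\text{ for all }t\ge0\}.
\]
Clearly $S_t\Cal B\subset\Cal B$. On bounded subsets of $H^2$ we have $\|f(u_1)-f(u_2)\|_1\le C\|u_1-u_2\|_1$. Duhamel's formula and the smoothing of the linear semigroup then give, for $\xi_1,\xi_2\in\Cal B$,
\[
\|S_t\xi_1-S_t\xi_2\|_{\Cal E}\le e^{Ct}\|\xi_1-\xi_2\|_{\Cal E},\qquad\|S_1\xi_1-S_1\xi_2\|_{\Cal E_1}\le C\|\xi_1-\xi_2\|_{\Cal E}.
\]
Hence $\Cal B$ is closed and compact in $\Cal E_1$, and $\Cal A=\bigcap_{t\ge0}S_t\Cal B$ is a smooth global attractor. It consists of the values of the complete trajectories in $\Cal B$, and by (ii) these are exactly the elements of $\Cal K$.

We now use the following theorem from \cite{EMZ}. Let $Y$ be a Banach space compactly embedded in a Banach space $X$. Let $S$ map a closed bounded set of $X$ into itself, with $\|S\xi_1-S\xi_2\|_Y\le C\|\xi_1-\xi_2\|_X$. Then the iterates of $S$ have an exponential attractor in $X$. This gives an exponential attractor $\Cal M_d\subset\Cal B$ for $S_1$ in $\Cal E$. The map $(t,\xi)\mapsto S_t\xi$ is Lipschitz on $[0,1]\times\Cal B$ in the norm of $\Cal E$, so $\Cal M=\bigcup_{t\in[0,1]}S_t\Cal M_d$ is an exponential attractor for $S_t$. On $\Cal B$ the norms of $\Cal E$ and $\Cal E_1$ are H\"older equivalent by interpolation. So the finite dimension and the exponential attraction also hold in $\Cal E_1$.

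Finally, assume (iii). Applying the attraction property to time shifts of $u\in\Cal K$, we see that $\xi_u(t)\in\Cal A$ for all $t$. An unstable solution that blows up would extend to an element of $\Cal K$ which is unbounded in $\Cal E_1$. So (i) holds.
\end{proof}

It remains to verify condition (i) in the cases listed in Theorem \ref{main3}.

\begin{theorem}\label{th cases}
Let $f\in\Cal F_M$.
\begin{enumerate}
\item If $\inf f'>-\lambda_1$, then {\rm(i)} holds and $\Cal A$ is a single point.
\item If $f'\ge-K$ for some $K\ge0$, then {\rm(i)} holds for all $\gamma\ge\gamma_0(f,g,\alpha,\Omega)$.
\item The set of $f$ for which {\rm(i)} holds is open and dense in $\Cal F_M$. It contains every $f\in\Cal F_M$ with $|f'(s)|\le C(1+|s|^q)$ for some $q<4$.
\item For a residual set of $f\in\Cal F_M$, every weak solution is strong on its whole open interval of definition.
\end{enumerate}
\end{theorem}
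\begin{proof}
(1) The energy is strictly convex, so the equilibrium is unique and minimizes it. By the energy identity, every unstable solution is constant.

(2) Let $u$ be an unstable solution on $(-\infty,T)$ and put $\theta=u_t$. The energy is bounded below, and it is bounded above on $\Cal R$, independently of $\gamma$. Hence
\begin{equation}\label{g1}
\int_{-\infty}^T\|\theta\|^2dt\le C\gamma^{-1}.
\end{equation}
The function $\theta$ solves $L\theta+f'(u)\theta=0$, and $\xi_\theta\to0$ in $\Cal E$ as $t\to-\infty$. Let $B$ bound the equilibria in $L^\infty$; its value will be fixed below. Suppose that $|u|\le B+1$ up to a time $T_1$. Multiplying by $\theta_t$ and using \eqref{g1}, we get for $t\le T_1$
\begin{equation}\label{g2}
\|\xi_\theta(t)\|_{\Cal E}^2+\gamma\int_{-\infty}^t\|\theta_t\|_\alpha^2\,ds\le C_B\gamma^{-1}\int_{-\infty}^t\|\theta\|^2ds\le C_B\gamma^{-2}.
\end{equation}
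Multiplying instead by $\theta$ and using $f'\ge-K$, \eqref{g1} and \eqref{g2}, we get for $\gamma\ge1$
\[
\frac\gamma2\|\theta(t)\|_\alpha^2\le|(\theta_t,\theta)|+\int_{-\infty}^t\big(K\|\theta\|^2+\|\theta_t\|^2\big)ds\le CK\gamma^{-1}+C_B\gamma^{-2}.
\]
Thus, for $\gamma\ge\gamma_0(B)$, we have $\gamma\|\theta\|_\alpha+\|\theta_t\|\le C_1$, where $C_1$ does not depend on $B$. The function $z=A^{-1}(g-\theta_t-\gamma A^\alpha\theta)$ is then bounded in $H^{2-\alpha}\subset L^\infty$ independently of $B$. Since $A(u-z)+f(u)=0$, Lemma \ref{lem ell} gives $|u|\le C_2$ up to the time $T_1$, with $C_2$ independent of $B$. Take $B\ge C_2$. By continuity the bound $|u|\le B$ persists, so $u$ does not blow up.

(3) Condition (i) holds for globally Lipschitz $f$, and these are dense by Corollary \ref{cor exist}. It holds for $q<4$ because in that case data in $\Cal E_1$ have global solutions which stay in $\Cal E_1$ \cite[Theorem 4.1]{Sav}.

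To prove openness, let $f$ satisfy (i), and let $f_n\to f$ be non-linearities that do not. Each $f_n$ has an unstable solution which blows up at $t=0$. Extend it to a weak solution $u_n$ on $\R$. By Lemma \ref{lem ell} the energies are bounded uniformly in $n$. So a subsequence converges to an element of $\Cal K$ for the non-linearity $f$. That element is strong, and by Corollary \ref{cor open} the solutions $u_n$ are bounded near $t=0$ for large $n$. This is a contradiction.

(4) Let $\Cal O_k$ be the set of $f$ for which every weak solution on $(0,3/k)$ with energy at most $k$ is strong on $(1/k,2/k)$. By Lemma \ref{lem strong}, Proposition \ref{prop comp} and Corollary \ref{cor open}, every globally Lipschitz $f$ is an interior point of $\Cal O_k$. The class $\Cal F_M$ is a closed subset of the Fr\'echet space $C^2(\R)$, so $\bigcap_k\Cal O_k$ is residual. The energy of a weak solution is locally bounded in time, and the assertion follows by a time shift.
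\end{proof}

\end{document}
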